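\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\begin{document}

\title{\bf Nonnegative Critical Points of Sharp Trace Gagliardo--Nirenberg--Sobolev Inequalities on Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Zhang and Zou~\cite{ZZZ} found all extremals of Zugmeyer's trace Gagliardo--Nirenberg--Sobolev inequalities on convex cones, for $a\geq n>p>1$. We remove the assumption of extremality: every nonzero nonnegative weak solution of the Euler--Lagrange problem with finite boundary integral is one of the explicit extremals. This holds for all $p>1$ and $a\geq n$ with $a>p$, and for norms that need not be smooth, strictly convex or even. For $a>n$, no integrability is needed. It suffices that the upper limit of the boundary values at infinity be less than $(\frac{a-n}{a-1})^{(a-p)/p}$ times the maximum of the explicit solution. This constant is optimal on half-spaces, for every norm. The proof uses the Hopf--Lax formula in both time directions and requires no second derivatives of the solution.
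\vskip0.1in
\noindent{\bf Key words:} Trace inequalities, critical points, nonlinear Neumann problems, convex cones, nonsmooth norms, optimal transport.
\vskip0.1in
\noindent{\bf 2020 Mathematics Subject Classification:} Primary 35J92; Secondary 35B53, 46E35, 49Q22.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For $1<p<n$, the Sobolev trace inequality on the half-space states that
\[
 \|u\|_{L^{p(n-1)/(n-p)}(\partial\R^n_+)}\leq S_{n,p}\|\nabla u\|_{L^p(\R^n_+)}\,.
\]
It leads to two classification problems. The first asks for the extremals, and was solved in the work of Escobar~\cite{Escobar}, Nazaret~\cite{Nazaret}, and Maggi and Neumayer~\cite{MN}. The second asks for all positive solutions of the Euler--Lagrange equation, which are not known in advance to have least energy. For $p=2$, this was settled using conformal invariance; see Li and Zhu~\cite{LZ} and Ou~\cite{Ou}. For $1<p<n$, Yang Zhou~\cite[Theorem 1.1]{Zhou} classified the positive solutions of finite energy on the Euclidean half-space.

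Critical points have also been classified for inequalities without a trace term. Ciraolo, Figalli and Roncoroni~\cite{CFR} treated the anisotropic Sobolev inequality in convex cones under a finite energy assumption, and Le~\cite{Le} removed that assumption in $\R^n$. Both works rest on differential identities and require a uniformly convex norm of class $C^2$. Catino, Monticelli and Roncoroni~\cite{CMR} classified positive critical points of the Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault. We consider the corresponding problem for the trace Gagliardo--Nirenberg--Sobolev family.

Let $n\geq2$, and let $\varphi:\R^{n-1}\to\R$ be convex and positively $1$-homogeneous. As in~\cite{ZZZ}, put
\[
 \Omega=\{(x',x_n):x_n\geq\varphi(x')\},\qquad U=\Omega^\circ,\qquad e=(0,\ldots,0,1),\qquad L=\Omega\cap(-\Omega)\,.
\]
Integrals over $\partial U$ are taken with respect to Lebesgue measure $\de x'$ in the graph parameter, and we use the same letter for a function and its trace. Let $H$ be convex, positively $1$-homogeneous and positive on $\R^n\setminus\{0\}$, and let $H^\circ(\xi)=\sup_{H(y)\leq1}\xi\cdot y$. Throughout the paper,
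\begin{equation}\label{eq:range}
 p>1,\qquad a\geq n,\qquad a>p\,,
\end{equation}
and
\[
 p'=\frac p{p-1},\quad q=\frac{p(a-1)}{a-p},\quad r=\frac p{a-p},\quad k=\frac{a-p}{p-1},\quad \theta=\frac{a-p}{p(a-n-1)+n}\,.
\]
Let $X_a$ consist of the functions $f$ with $\nabla f\in L^p(U)$ that belong to $L^q(U)$ if $a>n$, and to $L^{p^*}(U)$ if $a=n$, where $p^*=np/(n-p)$. The inequality in question is
\begin{equation}\label{eq:sharp}
 J(f)^{1/q}\leq S\,E(f)^{\theta/p}I(f)^{(1-\theta)/q}\,,
\end{equation}
where $S$ is the best constant and
\[
 E(f)=\int_UH^\circ(-\nabla f)^p\de x,\qquad I(f)=\int_U|f|^q\de x,\qquad J(f)=\int_{\partial U}|f|^q\de x'\,.
\]
Terms containing $I(f)$ are always dropped when $a=n$. For $p<n$ and even $H$, the sharp inequality is due to Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin~\cite{BCFGG} on half-spaces and to Zugmeyer~\cite{Zug} on cones. Its extremals were determined by Nguyen~\cite{Nguyen} on half-spaces and by Zhou, Zhang and Zou~\cite[Theorem 1.1]{ZZZ} on cones. Up to multiples, dilations and translations along $L$, the only extremal is
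\[
 u_0(x)=k^{1/r}H(x+e)^{-k}\,.
\]

Write $V=H^{p'}/p'$, so that the convex conjugate of $V$ is $V^*=(H^\circ)^p/p$. Since $V^*$ need not be differentiable, the Euler--Lagrange equation of~\eqref{eq:sharp} is a differential inclusion. We call $u\geq0$ a \emph{solution} if $u\in W^{1,p}(U\cap B_R)$ for every $R$ and there is a measurable field $F$ with $F\in\partial V^*(-\nabla u)$ almost everywhere such that
\begin{equation}\label{eq:EL}
 -\int_UF\cdot\nabla\psi\de x+(a-n)\int_Uu^{q-1}\psi\de x=\int_{\partial U}u^{q-1}\psi\de x'
\end{equation}
for all $\psi\in W^{1,p}(U)$ with bounded support. For the Euclidean norm, with $\nu$ the outer normal, this reads
\[
 \Delta_pu=(a-n)u^{q-1}\quad\text{in }U,\qquad |\nabla u|^{p-2}\partial_\nu u=(-e\cdot\nu)\,u^{q-1}\quad\text{on }\partial U\,.
\]
The coefficients are a normalization: for $a>n$, any two positive coefficients reduce to these by a substitution $u\mapsto cu(\lambda\,\cdot)$. Solutions are continuous on $\Omega$ by Lemma~\ref{lem:regularity}.

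\begin{theorem}\label{thm:main}
Assume~\eqref{eq:range}.
\begin{enumerate}
\item[\rm(i)] Let $a>n$. For a nonzero solution $u$, the following are equivalent:
\begin{gather}
 \limsup_{x\in\partial U,\ |x|\to\infty}u(x)<\Big(\frac{a-n}{a-1}\Big)^{1/r}\max_\Omega u_0\,;\label{eq:threshold}\\
 J(u)<\infty\,;\label{eq:finite}\\
 u=u_0(\cdot+\ell)\quad\text{for some }\ell\in L\,.\label{eq:family}
\end{gather}
\item[\rm(ii)] Let $a=n$. The nonzero solutions with $J(u)<\infty$ are exactly the functions $\lambda^{1/r}u_0(\lambda x+\ell)$ with $\lambda>0$ and $\ell\in L$.
\item[\rm(iii)] Let $a>n$ and $1\leq m\leq\dim L$. Then there is a solution with
\[
 \limsup_{x\in\partial U,\ |x|\to\infty}u(x)=\Big(\frac{a-n}{a-n+m}\Big)^{1/r}\max_\Omega u_0\,.
\]
In particular, on a half-space \textup{(}take $m=n-1$\textup{)}, statement \textup{(i)} fails for every $H$ if equality is allowed in~\eqref{eq:threshold}.
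\end{enumerate}
\end{theorem}

Extremals are solutions after normalization. We thus recover the theorem of~\cite{ZZZ} and extend it to $p\geq n$ and to $H$ that is not even.

\begin{corollary}\label{cor:extremals}
Assume~\eqref{eq:range}. Then~\eqref{eq:sharp} holds for nonnegative $f\in X_a$, and the nonzero extremals in this class are the functions $AH(x+te+\ell)^{-k}$ with $A>0$, $t>0$ and $\ell\in L$. If $H$ is even, the same holds for real-valued $f$, with $A\neq0$.
\end{corollary}

\begin{remark}
For $p=2$ on the Euclidean half-space, existence for problems of this type was studied by Chipot, Chleb\'ik, Fila and Shafrir~\cite{CCFS}. We know of no earlier classification for $a>n$, even in that case. Part~(ii) extends~\cite[Theorem 1.1]{Zhou} to all the cones and norms above. Part~(iii) shows that for $a>n$ the classification is false, in general, without a condition at infinity. For $a=n$, we do not address solutions with $J(u)=\infty$.
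\end{remark}

The main step is to show that a solution has least energy. We pass to $g=u^{-r}/r$ and join $g$ to $V$ by infimal convolutions $g_t$, $0<t<1$, of the kind used in~\cite{BCFGG,Zug}. We also continue this path to $t<0$. The equation implies that the contact points carry $g_t^{-a}\de x$ to a measure bounded by $g^{-a}\de x$. An integral identity and Gronwall's lemma then show that no mass is lost. For $t<0$ this gives a gradient bound, which allows us to repeat the argument up to $t=1$. The scheme is modeled on the proof of Alexandrov's theorem by Montiel and Ros~\cite{MR}, which combines a Jacobian bound with Minkowski's formula. Once the energy is known, we conclude by the equality analysis of~\cite{CNV,Nguyen,ZZZ}.

In Section~\ref{sec:preliminaries}, we prove regularity, decay and an integration by parts inequality. Section~\ref{sec:proof} contains the transport estimates and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:extremals}.

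\section{Preliminary results}\label{sec:preliminaries}

The function $\varphi$ is globally Lipschitz. Since $\Omega$ is a convex cone, at almost every $x\in\partial U$ we have
\begin{equation}\label{eq:normal}
 x\cdot\nu=0,\qquad z\cdot\nu\leq0\quad(z\in\Omega),\qquad(-e\cdot\nu)\de\mathscr H^{n-1}=\de x'\,.
\end{equation}
The relations $y\in\partial V^*(\xi)$ and $\xi\in\partial V(y)$ are equivalent, and they imply
\[
 y\cdot\xi=V(y)+V^*(\xi)=H(y)^{p'}=H^\circ(\xi)^p\,.
\]
Hence, for $\xi_i\in\partial V(y_i)$,
\begin{equation}\label{eq:monotone}
 (y_1-y_2)\cdot(\xi_1-\xi_2)\geq\big(H(y_1)-H(y_2)\big)\big(H(y_1)^{p'-1}-H(y_2)^{p'-1}\big)\geq0\,.
\end{equation}
The middle expression vanishes only if $H(y_1)=H(y_2)$, and for bounded $y_2$ it grows like $H(y_1)^{p'}$. Therefore, for all $\delta,N>0$,
\begin{equation}\label{eq:coercive}
 |V(y_1)-V(y_2)|\leq\delta+C_{\delta,N}\,(y_1-y_2)\cdot(\xi_1-\xi_2)\qquad\text{if }|y_2|\leq N\,.
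\end{equation}
This inequality will replace strict convexity.

We use two classical facts from Serrin~\cite{Serrin} and Trudinger~\cite{Trudinger}. Let $w\in W^{1,p}_{\rm loc}(\R^n)$ be nonnegative and locally bounded, and let $A$ be a measurable field with $A\cdot\nabla w\geq c|\nabla w|^p$ and $|A|\leq C|\nabla w|^{p-1}$. First, if $\diver A=\diver A_0+b$ with $A_0$ and $b$ locally bounded, then $w$ is locally H\"older continuous. Second, if $\diver A\leq bw^{p-1}$ with $b$ locally bounded, then the weak Harnack inequality $\|w\|_{L^{p-1}(B)}\leq C'\inf_Bw$ holds on every ball $B$. Here $C'$ depends only on $n,p,c,C,B$ and local bounds for $b$.

\begin{lemma}\label{lem:regularity}
Every nonzero solution $u$ is continuous and positive on $\Omega$. There are $\eps_0,C>0$, independent of $u$ and $x_0\in\Omega$, such that
\begin{equation}\label{eq:sup}
 u(x_0)\leq C\|u\|_{L^{p-1}(U\cap B_3(x_0))}
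\end{equation}
whenever this norm is at most $1$ and $\int_{\partial U\cap B_3(x_0)}u^q\de x'\leq\eps_0$. If $a=n$, then also
\begin{equation}\label{eq:harnack}
 \|u\|_{L^{p-1}(U\cap B_9)}\leq C\inf_{U\cap B_9}u\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta\geq1$, $M>0$ and $v=u\min\{u,M\}^{\beta-1}$, and let $\eta$ be a cutoff function. Testing~\eqref{eq:EL} with $\eta^pu\min\{u,M\}^{p(\beta-1)}$ and discarding the term with $a-n$, we obtain
\begin{equation}\label{eq:moser}
 \int_U|\nabla(\eta v)|^p\de x\leq C\beta^p\Big(\int_U|\nabla\eta|^pv^p\de x+\int_{\partial U}u^{q-p}(\eta v)^p\de x'\Big)\,.
\end{equation}
In this paragraph and the next, balls are centered at $x_0$. Suppose that $u\in L^m(\partial U\cap B_1)$, where $m=q$ if $a>n$ and $m>q$ if $a=n$. For $\eta$ supported in $B_1$, H\"older's inequality bounds the last integral in~\eqref{eq:moser} by $C\|\eta v\|^p_{L^l(\partial U)}$, where $p/l=1-(q-p)/m$. The exponent $l>p$ is subcritical for the trace embedding. Thus, for some $N$ and all $0<\delta<1$,
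\[
 \|\eta v\|^p_{L^l(\partial U)}\leq\delta\|\nabla(\eta v)\|^p_{L^p(U)}+C\delta^{-N}\|\eta v\|^p_{L^p(U)}\,.
\]
Taking $\delta=c\beta^{-p}$ absorbs the boundary term at the cost of a power of $\beta$. Moser's iteration then gives $\sup_{U\cap B_{1/2}}u\leq C\|u\|_{L^{p-1}(U\cap B_1)}$, where $C$ depends on a bound for $\|u\|_{L^m(\partial U\cap B_1)}$. This proves local boundedness and~\eqref{eq:sup} for $a>n$.

If $a=n$ and $\eps_0$ is small, the H\"older and Sobolev trace inequalities absorb the boundary term in~\eqref{eq:moser} for $\beta=1$ and for $\beta=p^*/p$. The first choice gives $\|u\|_{L^{p^*}(U\cap B_s)}\leq C(t-s)^{-1}\|u\|_{L^p(U\cap B_t)}$ for $2\leq s<t\leq3$. By interpolation and iteration over the radii, $\|u\|_{L^{p^*}(U\cap B_2)}\leq C\|u\|_{L^{p-1}(U\cap B_3)}$. The second choice then bounds $u$ in $L^{qp^*/p}(\partial U\cap B_1)$, so the preceding paragraph yields~\eqref{eq:sup}. The smallness condition holds on sufficiently small balls, and hence the same argument shows that every solution is locally bounded on $\Omega$.

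Now flatten $\partial U$ by $(x',x_n)\mapsto(x',x_n-\varphi(x'))$ and reflect evenly. This turns $u$ and $-F$ into a pair $w,A$ as above. With $f(x')=u(x',\varphi(x'))^{q-1}$, the right-hand side of~\eqref{eq:EL} equals $-\int_Uf(x')\partial_n\psi\de x$. Since $f$ is locally bounded, $w$ is continuous. The same right-hand side is nonnegative for $\psi\geq0$, so $\diver A\leq(a-n)w^{q-p}w^{p-1}$. The weak Harnack inequality gives positivity and~\eqref{eq:harnack}.
\end{proof}

For a nonzero solution, set
\begin{equation}\label{eq:pressure}
 g=\frac{u^{-r}}r,\qquad X=u^{1-q}F,\qquad P=\frac{H^\circ(\nabla g)^p}{p'}\,.
\end{equation}
Since $(r+1)(p-1)=q-1$, we have $X\in\partial V^*(\nabla g)$ and $P=V(X)$. Moreover, $(q-1)X\cdot\nabla u/u=-aP/g$. Taking $\psi=u^{1-q}\zeta$ in~\eqref{eq:EL} gives
\begin{equation}\label{eq:g}
 \int_U(X-e)\cdot\nabla\zeta\de x+\int_U\Big(\frac{aP}g-(a-n)\Big)\zeta\de x=0
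\end{equation}
for all bounded $\zeta\in W^{1,p}(U)$ with bounded support. Conversely, for positive continuous $g$, equation~\eqref{eq:g} implies~\eqref{eq:EL}. The function $u_0$ corresponds to $g=V(x+e)$.

The constant in~\eqref{eq:threshold} enters only in the next lemma, through a barrier of Keller--Osserman type. For $a=n$, we follow the truncation method of V\'etois~\cite{Vetois} and Zhou~\cite{Zhou}.

\begin{lemma}\label{lem:decay}
Let $u$ be a nonzero solution. Assume that $J(u)<\infty$, or that $a>n$ and~\eqref{eq:threshold} holds. Then $C^{-1}u_0\leq u\leq Cu_0$ on $\Omega$ for some $C$, and $E(u)<\infty$.
\end{lemma}

\begin{proof}
\emph{The lower bound.} Fix $c>0$ with $c\leq k^{1/r}$ and $c\leq u$ on $\Omega\cap\{H\leq1\}$. For $\kappa>k$, put $j=(\kappa+1)(p-1)+1>a$ and define, on $\{H>1\}$,
\[
 v=cH^{-\kappa},\qquad F_v=(c\kappa)^{p-1}H^{-j}x\in\partial V^*(-\nabla v)\,.
\]
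Then $F_v\cdot\nu=0$ and $\diver F_v=-(j-n)(c\kappa)^{p-1}H^{-j}$. Since $\kappa(q-1)\geq j$ and $c^{q-p}\leq k^{p-1}$, we have $\diver F_v+(a-n)v^{q-1}<0$. For $\eps>0$, let $\psi=(v-u-\eps)_+$ on $U\cap\{H>1\}$ and $\psi=0$ elsewhere. This is an admissible test function. If $\psi\not\equiv0$, then~\eqref{eq:EL} gives
\[
 \int_U(F-F_v)\cdot\nabla\psi\de x+(a-n)\int_U(v^{q-1}-u^{q-1})\psi\de x<0\,,
\]
which contradicts~\eqref{eq:monotone}. Letting $\eps\downarrow0$ and $\kappa\downarrow k$ proves the lower bound.

\emph{The upper bound when $a>n$ and~\eqref{eq:threshold} holds.} Let $y_0$ minimize $H$ on $\Omega+e$, and put $d=H(y_0)>0$. Condition~\eqref{eq:threshold} says that the lower limit of $g$ at infinity along $\partial U$ exceeds $\frac{a-1}{a-n}\,d^{p'}/p'$. We can therefore choose $g_*>0$ and $0<\lambda<\frac{a-n}{a-1}$ such that $g>g_*$ on $\partial U$ outside a bounded set and
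\[
 d_1:=(p'\lambda g_*)^{1/p'}>d\,.
\]
Choose $\eps\in(0,1)$ so that $\delta:=a-n-(a-1+\eps)\lambda-n\eps>0$. For $0\leq h\leq1$, define
\[
 b(h)=\min\{\lambda(1-h),\ \eps h(1-h)^{1-\eps}\},\qquad w(h)=\int_h^1b(s)^{p'-1}\de s\,.
\]
The quotient $b/(1-h)$ is nondecreasing and equals $\lambda$ on some interval $[h_0,1)$. It follows that
\begin{equation}\label{eq:profile}
 \frac{b^{p'}}{p'w}\leq\frac b{1-h}\leq\lambda\,,
\end{equation}
with equalities on $[h_0,1)$. Also $b/h\leq\eps$ and $b'\leq\eps-(1-\eps)b/(1-h)$. Given a center $\bar x$ and a radius $\varrho$, write $h=H(\bar x-x)/\varrho$. On the set $\mathcal B=\{h<1\}$, let
\[
 W=\varrho^{p'}w(h),\qquad Y=\frac{b(h)}h(\bar x-x)\,.
\]
The field $Y$ is Lipschitz, $H(Y)=\varrho b(h)$, and $Y\in\partial V^*(\nabla W)$ almost everywhere. The bounds on $b$ give
\begin{equation}\label{eq:barrier}
 -\diver Y+\frac{aV(Y)}W=b'+(n-1)\frac bh+\frac{ab^{p'}}{p'w}\leq a-n-\delta\,.
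\end{equation}

Let $x_0\in\Omega$ and $R>0$. Take $\varrho=Rd_1$ and $\bar x=x_0+Ry_0+\tau e$ with $\tau\geq0$. Since $\bar x\in\Omega+(R+\tau)e$, its distance from $\partial U$ is at least $c(R+\tau)$. Hence $\overline{\mathcal B}$ meets $\partial U$ only if $\tau\leq CR$, and $\overline{\mathcal B}\cap\partial U\subset B_{C_1R}(x_0)$ with $C_1$ independent of $x_0,R,\tau$. Set $R=|x_0|/(2C_1)$. If $|x_0|$ is large, then $g>g_*$ on $\overline{\mathcal B}\cap\partial U$, and we claim that
\begin{equation}\label{eq:barrier-boundary}
 (Y-e)\cdot\nu\leq0\qquad\text{on }\partial U\cap\mathcal B\cap\{W\geq g_*\}\,.
\end{equation}
By~\eqref{eq:normal}, $(\bar x-x)\cdot\nu\leq Re\cdot\nu<0$, so it suffices to check that $Rb(h)/h\geq1$. For $h\leq h_0$ this holds once $R$ is large. For $h\geq h_0$, equality in~\eqref{eq:profile} gives $V(Y)=\lambda W\geq\lambda g_*$. Thus $\varrho b(h)\geq d_1$, that is, $Rb(h)\geq1$.

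We now move the barrier. Fix $\tau$ so large that $\overline{\mathcal B}\subset U$ for $\varrho=Rd_1$. First increase $\varrho$ from nearly $0$ to $Rd_1$, and then decrease $\tau$ to $0$. Initially $W<g$ on $\overline{\mathcal B}\cap\Omega$. Suppose that there is a first position at which $W\leq g$ with equality somewhere. For small $\eta>0$, the function $\zeta=(W-g+\eta)_+$, extended by zero, has compact support in $\mathcal B\cap\Omega$. Moreover, $W\geq g_*$ on $\partial U\cap\{\zeta>0\}$. Multiply~\eqref{eq:barrier} by $\zeta$, integrate by parts using~\eqref{eq:barrier-boundary}, and subtract~\eqref{eq:g}. With $\Delta=(Y-X)\cdot(\nabla W-\nabla g)\geq0$, the inequalities $W\leq g$ and~\eqref{eq:coercive} yield
\[
 \int_{\{\zeta>0\}}\Delta\de x\leq\int_U\zeta\Big(\frac ag\big(P-V(Y)\big)-\delta\Big)\de x\leq\int_U\zeta\Big(C\Delta-\frac\delta2\Big)\de x\,,
\]
where $C$ does not depend on $\eta$. Since $0\leq\zeta\leq\eta$ and $\zeta\not\equiv0$, this is impossible for $\eta<1/C$. Hence $W<g$ in the final position, and
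\[
 g(x_0)>(Rd_1)^{p'}w(d/d_1)=c|x_0|^{p'}\,.
\]
This proves $u\leq Cu_0$.

\emph{The upper bound when $a>n$ and $J(u)<\infty$.} Let $m=pq/(q-p)=(a-1)p'$, and note that $m>a\geq n$. Testing~\eqref{eq:EL} with $\eta^mu$, where $0\leq\eta\leq1$ is a cutoff, and using Young's inequality twice, we get
\[
 \int_U\eta^mu^q\de x\leq CJ(u)+C\int_U|\nabla\eta|^m\de x\,.
\]
Thus $u\in L^q(U)$. By~\eqref{eq:sup}, $u$ tends to zero at infinity, so~\eqref{eq:threshold} holds.

\emph{The upper bound when $a=n$.} The function $u_R(x)=R^{1/r}u(Rx)$ is a solution, and the integral of $u_R^q$ over $\partial U\cap(B_9\setminus B_3)$ tends to zero as $R\to\infty$. In particular, $\inf_{U\cap B_9}u_R\to0$. Applying~\eqref{eq:harnack} and~\eqref{eq:sup} to $u_R$, we find that for large $R$
\begin{equation}\label{eq:annulus}
 u(x)\leq Cm_R\quad\text{if }|x|=6R,\qquad m_R:=\inf_{U\cap B_{9R}}u\to0\,.
\end{equation}
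We may therefore test~\eqref{eq:EL} with $(\min\{u,t\}-l)_+$ for $0<l<t$. The Sobolev trace inequality and the limit $l\downarrow0$ give
\begin{equation}\label{eq:truncation}
 \int_{\partial U}\min\{u,t\}^q\de x'\leq C\Psi(t)^{q/p},\qquad\Psi(t):=\int_{\partial U}u^{q-1}\min\{u,t\}\de x'\,.
\end{equation}
The function $\Psi$ is concave and positive, and $\Psi(0+)=0$. For almost every $t$, we have $\Psi-t\Psi'=\int_{\partial U\cap\{u\leq t\}}u^q\de x'$. Hence $t(\log\Psi)'\geq1-C\Psi^{q/p-1}$. For small $t$, this first gives $\Psi(t)\leq Ct^{1/2}$. Inserting that bound and integrating again gives $\Psi(t)\leq Ct$. Now~\eqref{eq:truncation} with $t=m_R$ yields $R^{n-1}m_R^q\leq Cm_R^{q/p}$, that is, $m_R\leq CR^{-k}$. By~\eqref{eq:annulus}, $u\leq Cu_0$.

Finally, $kq=(k+1)p=(a-1)p'>n$. The upper bound and~\eqref{eq:moser} with $\beta=1$ therefore give $E(u)<\infty$.
\end{proof}

The last lemma of this section is a variant of the boundary integration inequalities in~\cite{Nguyen,ZZZ}. We need it for maps that are not gradients.

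\begin{lemma}\label{lem:green}
Let $D\subsetneq\R^n$ be open and convex. Let $T:D\to\overline D$ be measurable and locally bounded, with $\diver T\geq\mu$ in distributions for a Radon measure $\mu\geq0$. Let $0\leq h\in C(D)\cap W^{1,1}_{\rm loc}(D)$, and assume that $h$ and $\big(|\nabla h|+h/(1+|z|)\big)|T-z|$ are integrable on $D$. Then
\[
 \int_Dh\de\mu\leq n\int_Dh\de z-\int_D\nabla h\cdot(T-z)\de z\,.
\]
\end{lemma}

\begin{proof}
If $h$ has compact support in $D$, this follows by mollification. In general, let $s(z)=\dist(z,\partial D)$ and $\eta_j=\min\{1,(js-1)_+\}$. Since $s$ is concave on $\overline D$, we have $\nabla s\cdot(T-z)\geq s(T)-s(z)\geq-s(z)$. Thus $-\nabla\eta_j\cdot(T-z)\leq2\cdot\mathbf1_{\{s<2/j\}}$. Apply the inequality to $h\eta_j\chi_R$, where $\chi_R$ is a cutoff between $B_R$ and $B_{2R}$ with $|\nabla\chi_R|\leq C/R$. Then let $j\to\infty$ and $R\to\infty$.
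\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We use the variable $z=x+e$ on the convex set $D=U+e$. Since $0\notin\overline D$, the function $V$ is comparable to $(1+|z|)^{p'}$ on $\overline D$. Let $\mathcal G$ be the class of $g\in C(\overline D)\cap W^{1,p}_{\rm loc}(D)$ such that
\[
 C^{-1}V\leq g\leq CV\quad\text{for some }C,\qquad\int_Dg^{-a}|\nabla g|^p\de z<\infty\,.
\]
For $g\in\mathcal G$, define $P$ as in~\eqref{eq:pressure} and set
\[
 \rho=g^{-a},\qquad Q=g+V^*(\nabla g)-z\cdot\nabla g,\qquad\mathcal E(g)=\int_D\big((a-1)Q+g\big)\rho\de z\,.
\]
Because $(a-1)p'>n$, both $g\rho$ and $P\rho$ are integrable. Since $(a-1)V^*(\nabla g)-P=\frac{a-p}pH^\circ(\nabla g)^p$ and $a>p$, Young's inequality gives
\begin{equation}\label{eq:Q}
 |Q|\leq C(g+P),\qquad P-(a-1)Q\leq Cg\,.
\end{equation}
For $g=V$ we have $Q=0$, so $\mathcal E(V)=\int_DV^{1-a}\de z$.

We call $g\in\mathcal G$ \emph{critical} if there is a measurable field $X\in\partial V^*(\nabla g)$ such that
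\begin{equation}\label{eq:critical}
 \int_D(X-z)\cdot\nabla\zeta\de z+a\int_D\Big(\frac Pg-1\Big)\zeta\de z=0
\end{equation}
for all bounded $\zeta\in W^{1,p}(D)$ with bounded support. This is~\eqref{eq:g} in the new variable, since $\int_Ux\cdot\nabla\zeta\de x=-n\int_U\zeta\de x$ by~\eqref{eq:normal}.

For a matrix $M$ with nonnegative eigenvalues, the weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
 a(\det M)^{1/a}\leq\tr M+a-n\,.
\end{equation}
Equality forces the eigenvalues to be equal, and to equal $1$ if $a>n$. The first proposition is the transport argument of~\cite{CNV,Nguyen,ZZZ}. We include the proof because our range of parameters is larger.

\begin{proposition}\label{prop:transport}
Let $g\in\mathcal G$ and $\int_D\rho\de z=\int_DV^{-a}\de z$. Then $\mathcal E(g)\geq\mathcal E(V)$. If equality holds, then
\[
 g(x+e)=\lambda^{-1}V(\lambda x+e+\ell)
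\]
for some $\ell\in L$ and $\lambda>0$, and $\lambda=1$ if $a>n$.
\end{proposition}

\begin{proof}
By McCann's theorems~\cite[Main Theorem]{McC95} and~\cite[Theorem 4.4]{McC97}, there is a convex function $\Phi$ on $D$ whose gradient $T$ transports $\rho\de z$ to $V^{-a}\mathbf1_D\de y$. Its Alexandrov Hessian $M$ satisfies $\rho=V(T)^{-a}\det M$ almost everywhere. Consequently,
\[
 \mathcal E(V)=\int_DV(T)\rho\de z=\int_Dh(\det M)^{1/a}\de z,\qquad h=g^{1-a}\,.
\]
Lemma~\ref{lem:green} applies to $h$ and to the distributional Laplacian $\mu$ of $\Phi$. Indeed, $g/(1+|z|)\leq Cg^{1/p}$, so the functions required to be integrable are at most $C(g+P+V(T))\rho$. Using~\eqref{eq:amgm}, the lemma, and $\nabla g\cdot T\leq V(T)+V^*(\nabla g)$, we obtain
\begin{align*}
 a\mathcal E(V)&\leq\int_Dh\de\mu+(a-n)\int_Dh\de z\\
 &\leq a\int_Dh\de z+(a-1)\int_D\nabla g\cdot(T-z)\rho\de z\leq(a-1)\mathcal E(V)+\mathcal E(g)\,.
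\end{align*}
Suppose that equality holds. Since $h>0$, the measure $\mu$ has no singular part, and neither does the positive semidefinite measure $D^2\Phi$. Equality in~\eqref{eq:amgm} gives $D^2\Phi=\lambda(z)\,\mathrm{Id}$, with $\lambda=1$ if $a>n$. For $i\neq j$ we have $\partial_j\lambda=\partial_j\partial_{ii}\Phi=\partial_i\partial_{ij}\Phi=0$, so $\lambda$ is a positive constant. Thus $T(x+e)=\lambda x+e+\ell$ for some $\ell\in\R^n$. Since $T$ maps $\overline D$ onto itself, $\Omega+\ell=\Omega$, and so $\ell\in L$. Finally, $g=(\det M)^{-1/a}V(T)=\lambda^{-1}V(T)$.
\end{proof}

It remains to show that a critical function has the mass and energy of $V$. For $t<1$ with $t\neq0$, and $x,z\in\overline D$, put
\[
 \beta=\frac{1-t}t,\qquad y=y_t(x,z)=z+\frac{x-z}t\,,
\]
so that $x=(1-t)z+ty$. For $g\in\mathcal G$, define
\begin{equation}\label{eq:hopflax}
 g_t(x)=t\inf_{z\in\overline D}\big\{\beta g(z)+V(y_t(x,z))\big\}\,.
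\end{equation}
Thus $g_t(x)$ is the infimum of $(1-t)g(z)+tV(y)$ if $t>0$, and its supremum if $t<0$. Let $\Gamma_t$ be the set of pairs $(x,z)$ such that $z$ attains the infimum in~\eqref{eq:hopflax}.

\begin{lemma}\label{lem:hopflax}
Let $g\in\mathcal G$. There are $t_0,\kappa\in(0,1)$ such that the following hold for $t\in[-t_0,0)\cup(0,1)$.
\begin{enumerate}
\item[\rm(i)] The infimum in~\eqref{eq:hopflax} is attained, and $\kappa V\leq g_t\leq\kappa^{-1}V$. On $\Gamma_t$ we have $|z|\leq C(1+|x|)$, locally uniformly in $t$. If $t<0$, then $g_t(x)\geq\kappa g(z)$ on $\Gamma_t$.
\item[\rm(ii)] The function $(t,x)\mapsto g_t(x)$ is locally Lipschitz, and $|\partial_tg_t|\leq CV$ locally uniformly in $t$. Pointwise, $g_t\to g$ as $t\to0$ and $g_t\to V$ as $t\to1$.
\item[\rm(iii)] Let $(x,z)\in\Gamma_t\cap(D\times D)$, and let $g$ be approximately differentiable at $z$. Then $g_t(x)=(1-t)g(z)+tP(z)$. If also $g_t(x)$ is differentiable at $(t,x)$, then $\partial_tg_t(x)=-Q(z)$.
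\end{enumerate}
\end{lemma}

\begin{proof}
Let $t>0$. The choice $z=x$ gives $g_t\leq(1-t)g+tV\leq CV$. If $g\geq\kappa V$ with $\kappa<1$, then convexity of $V$ gives $g_t\geq\kappa V$. The infimum is attained because $g$ is coercive.

Let $-1<t<0$. From $(1-t)(z-x)=t(x-y)$ we get $|z|\leq2|x|+|t||y|$, and so $(1-t)g(z)\leq CV(x)+C|t|^{p'}V(y)$. For small $|t|$, it follows that
\[
 (1-t)g(z)+tV(y)\leq CV(x)-\tfrac12|t|V(y)\,.
\]
Hence the supremum is attained and $g_t\leq CV$. The choice $z=x$ gives $g_t\geq g-|t|V\geq g/2$ for small $|t|$.

In both cases, pairs in $\Gamma_t$ satisfy
\begin{equation}\label{eq:contact}
 (1-t)g(z)+|t|V(y)\leq CV(x),\qquad(1-t)|z-x|\leq C|t|^{1/p}(1+|x|)\,,
\end{equation}
with $C$ independent of $t$. This proves~(i) after decreasing $\kappa$. The Lipschitz bounds follow by restricting~\eqref{eq:hopflax} to $|z|\leq C(1+|x|)$, since $|\nabla V(y)|\leq C|y|^{p'-1}$. On $\Gamma_t$, the value $g_t(x)$ lies between $(1-t)g(z)$ and $(1-t)g(x)+tV(x)$. As $t\to0$, we have $z\to x$ by~\eqref{eq:contact}, so $g_t(x)\to g(x)$. As $t\to1$, the first bound in~\eqref{eq:contact} gives $(1-t)z\to0$, so $y\to x$. Then $tV(y)\leq g_t(x)\leq(1-t)g(x)+tV(x)$ completes the proof of~(ii).

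For~(iii), minimality gives $V(y-\beta v)-V(y)\geq-\beta\big(g(z+v)-g(z)\big)$ for small $v\in\R^n$. The right-hand side is $-\beta\nabla g(z)\cdot v+o(|v|)$ on a set of density one at $0$. Since $V$ is convex and locally Lipschitz, $\nabla g(z)\in\partial V(y)$. Hence $V(y)=P(z)$. Next, the function
\[
 (\tau,v)\mapsto(1-\tau)g(z+v)+\tau V(y)-g_\tau\big((1-\tau)(z+v)+\tau y\big)
\]
vanishes at $(t,0)$ and does not change sign nearby. Differentiating in $v$ gives $\nabla g_t(x)=\nabla g(z)$. Differentiating in $\tau$ then gives $\partial_tg_t(x)=V(y)-g(z)-\nabla g(z)\cdot(y-z)=-Q(z)$.
\end{proof}

The next proposition is the central estimate. For smooth data, it follows by applying~\eqref{eq:amgm} to the differential of $z\mapsto(1-t)z+tX(z)$ at contact points. In our setting, $X$ need not be differentiable or even determined by $g$. We replace this map by the solution of a penalized transport problem. The exponential penalty resembles Berman's approximation of envelopes~\cite{Berman}, and the variation of the dual problem is that of Gangbo and McCann~\cite{GM}. For other estimates of contact sets by optimal transport, see Han~\cite{Han}.

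\begin{proposition}\label{prop:contact}
Let $g\in\mathcal G$ be critical and $t\in[-t_0,0)\cup(0,1)$. There is a measure $\pi_t$ on $\Gamma_t$ whose first marginal is $g_t^{-a}\mathbf1_D\de x$ and whose second marginal is $\vartheta_t\rho\mathbf1_D\de z$, with $0\leq\vartheta_t\leq1$.
\end{proposition}

\begin{proof}
Let $A=D\cap B_R$ be nonempty. It suffices to construct such a measure with first marginal $g_t^{-a}\mathbf1_A\de x$. Indeed, the marginals are then bounded by fixed finite measures, so the family is tight. As $\Gamma_t$ is closed, a weak limit as $R\to\infty$ has the required properties.

Choose $R'>R$ such that $|z|<R'$ whenever $x\in\overline A$ and $(x,z)\in\Gamma_t$. Put $D'=D\cap B_{R'}$ and $K=\overline{D'}$, and let $N$ bound $|y_t|$ on $\overline A\times K$. Let $V_j$ be the sum of $|y|^2/j$ and a mollification of $V$ at scale $1/j$. Then $\nabla V_j$ is a diffeomorphism of $\R^n$, and $V_j\to V$ locally uniformly. Limits of gradients of $V_j$ are subgradients of $V$. By compactness, there are $\omega_j\to0$ with the following property: for $|y|\leq N$, there are $\hat y$ and $\hat\xi\in\partial V(\hat y)$ such that
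\begin{equation}\label{eq:approx}
 |V_j(y)-V(y)|+|y-\hat y|+|\nabla V_j(y)-\hat\xi|\leq\omega_j\,.
\end{equation}

\emph{The penalized problem.} Fix $\eps>0$ and $j$, and write $c(x,z)=V_j(y_t(x,z))$. For $\psi\in C(K)$, let $\psi^c(x)=\min_{z\in K}\{\psi(z)+c(x,z)\}$. We maximize
\[
 \int_A\psi^cg_t^{-a}\de x-\eps\int_{D'}\sigma\rho\de z,\qquad\sigma=\exp\frac{\psi-\beta g}\eps\,.
\]
Replacing $\psi$ by $\max_{x\in\overline A}\{\psi^c(x)-c(x,\cdot)\}$ leaves $\psi^c$ unchanged and does not increase $\psi$. We may therefore assume that
\begin{equation}\label{eq:cconvex}
 \psi(z)=\max_{x\in\overline A}\{\psi^c(x)-c(x,z)\}\,.
\end{equation}
Such functions are semiconvex, and are Lipschitz with a constant independent of $\eps$ and $j$. On this class, the functional tends to $-\infty$ as $\|\psi\|_\infty\to\infty$. By the Arzel\`a--Ascoli theorem, there is a maximizer $\psi$ satisfying~\eqref{eq:cconvex}.

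Call $(x,z)\in\overline A\times K$ \emph{matched} if $\psi^c(x)=\psi(z)+c(x,z)$. At a matched pair, with $y=y_t(x,z)$, we have
\begin{equation}\label{eq:firstorder}
 t\nabla\psi^c(x)=\nabla V_j(y),\qquad\nabla\psi(z)=\beta\nabla V_j(y)\,,
\end{equation}
each identity holding at interior points of differentiability. Hence almost every $x\in A$ is matched with a unique point $Z(x)$, and almost every $z\in D'$ is matched with the unique point
\begin{equation}\label{eq:T}
 T(z)=(1-t)z+ty(z)\in\overline A,\qquad y(z)=(\nabla V_j)^{-1}\big(\nabla\psi(z)/\beta\big)\,.
\end{equation}
For $\zeta\in C(K)$, the derivative of $(\psi+\tau\zeta)^c(x)$ at $\tau=0$ is $\zeta(Z(x))$ for almost every $x$. Maximality thus shows that $\pi^\eps=(\mathrm{id},Z)_\#(g_t^{-a}\mathbf1_A\de x)$ has second marginal $\sigma\rho\mathbf1_{D'}\de z$. Both marginals are absolutely continuous. Therefore $T$ is injective outside a null set and transports $\sigma\rho\mathbf1_{D'}\de z$ to $g_t^{-a}\mathbf1_A\de x$.

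By Alexandrov's theorem, $T$ has almost everywhere the approximate differential
\[
 \nabla T=\frac t\beta\,M^{-1}\big(D^2\psi+\beta^2M\big),\qquad M=D^2V_j(y)\,.
\]
Here $t/\beta>0$, and $D^2\psi+\beta^2M\geq0$ because $\psi+c(T(z),\cdot)$ has a minimum at $z$. So $\nabla T$ has nonnegative eigenvalues. The change of variables formula for injective, approximately differentiable maps between absolutely continuous measures~\cite[Lemma 5.5.3]{AGS} gives $\sigma\rho=g_t(T)^{-a}\det\nabla T$. By~\eqref{eq:amgm},
\begin{equation}\label{eq:trace}
 \tr\nabla T+a-n\geq a\sigma^{1/a}g_t(T)/g\qquad\text{a.e. in }D'\,.
\end{equation}
Moreover, $\diver T\geq\tr\nabla T$ in distributions. To see this, replace $\psi$ in~\eqref{eq:T} by its mollifications. The resulting maps converge boundedly almost everywhere to $T$. Their divergences are bounded below by semiconvexity and converge almost everywhere to $\tr\nabla T$, so Fatou's lemma applies.

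\emph{Matched pairs approach $\Gamma_t$.} The functions $\psi-\beta g$ are equicontinuous on the convex body $K$, and $\int_{D'}\sigma\rho\de z$ is independent of $\eps$ and $j$. Hence $\max_K(\psi-\beta g)\leq o(1)$ as $\eps\to0$, uniformly in $j$. In particular, $\sigma\leq\exp(1/\eps)$ for small $\eps$. From now on, choose $j=j(\eps)$ with $\omega_j\leq\eps^2\exp(-1/\eps)$. Then $\psi^c\leq g_t/t+o(1)$ on $\overline A$, by the choice of $R'$. If $(x,z)$ is matched and $\sigma(z)\geq\eps$, then $\beta g(z)\leq\psi(z)-\eps\log\eps$, and so
\begin{equation}\label{eq:near}
 0\leq\beta g(z)+V(y_t(x,z))-g_t(x)/t\leq o(1)
\end{equation}
uniformly. By compactness, the distance of these pairs from $\Gamma_t\cap(\overline A\times K)$ tends uniformly to zero. The remaining pairs have $\pi^\eps$-measure at most $\eps\int_D\rho\de z$. Thus every weak limit of $\pi^\eps$ is concentrated on $\Gamma_t$. Since every $z\in K$ belongs to a matched pair, we also have $\sigma<\eps$ on $K\cap\partial B_{R'}$ for small $\eps$.

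\emph{The density bound.} For small $\eps$, the function $w=(\sigma-1)_+$, extended by zero, is therefore admissible in~\eqref{eq:critical}. Lemma~\ref{lem:green} on $D'$ gives
\[
 \int_{D'}w(\tr\nabla T-n)\de z\leq-t\int_{D'}\nabla w\cdot(y-z)\de z\,.
\]
Combining this with~\eqref{eq:critical} and~\eqref{eq:firstorder}, we obtain
\begin{equation}\label{eq:key}
 \begin{split}
 \int_{D'}w\Big[\tr\nabla T-n-at\Big(\frac Pg-1\Big)\Big]\de z&\leq t\int_{D'}\nabla w\cdot(X-y)\de z\\
 &=-\frac{1-t}\eps\int_{\{\sigma>1\}}\sigma\,(X-y)\cdot\big(\nabla g-\nabla V_j(y)\big)\de z\,.
 \end{split}
\end{equation}
By~\eqref{eq:trace} and~\eqref{eq:near}, on $\{\sigma>1\}$ the square bracket is at least
\[
 \frac ag\Big(\sigma^{1/a}g_t(T)-(1-t)g-tP\Big)\geq\frac ag\Big((\sigma^{1/a}-1)g_t(T)-|t|\,|V(y)-P|-o(1)\Big)\,.
\]
Set
\[
 \Delta=(X-y)\cdot\big(\nabla g-\nabla V_j(y)\big)+C_0\omega_j(1+|X|+|\nabla g|)\,.
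\]
By~\eqref{eq:approx}, a suitable constant $C_0$ ensures that $\Delta\geq(X-\hat y)\cdot(\nabla g-\hat\xi)\geq0$. Then~\eqref{eq:coercive} gives $|V(y)-P|\leq\delta+C_\delta\Delta+o(1)$ for each $\delta>0$. By the choice of $j$, the right-hand side of~\eqref{eq:key} is at most $-\frac{1-t}\eps\int_{D'}w\Delta\de z+C\eps$. Since $\int_{D'}w\de z$ is bounded, we conclude that
\[
 c_0\int_{D'}w(\sigma^{1/a}-1)\de z\leq C\delta+o(1)+\Big(CC_\delta-\frac{1-t}\eps\Big)\int_{D'}w\Delta\de z\,,
\]
with $c_0,C>0$ independent of $\eps$ and $\delta$. The last term is nonpositive for small $\eps$. As $\delta$ is arbitrary, the left-hand side tends to zero, and hence $\int_{D'}(\sigma-1)_+\de z\to0$. The second marginal of a weak limit of $\pi^\eps$ is therefore at most $\rho\de z$.
\end{proof}

\begin{proposition}\label{prop:energy}
If $g\in\mathcal G$ is critical, then $\int_D\rho\de z=\int_DV^{-a}\de z$ and $\mathcal E(g)=\mathcal E(V)$.
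\end{proposition}

\begin{proof}
Test~\eqref{eq:critical} with $\chi_Rg^{1-a}$, where $\chi_R$ is the cutoff from Lemma~\ref{lem:green}. The term containing $\nabla\chi_R$ is at most $C\int_{D\setminus B_R}(g+P)\rho\de z$ in absolute value, so it vanishes as $R\to\infty$. Since $(X-z)\cdot\nabla g=Q+P-g$, we obtain
\begin{equation}\label{eq:minkowski}
 \int_D(P-g)\rho\de z=(a-1)\int_DQ\rho\de z,\qquad\text{that is,}\qquad\mathcal E(g)=\int_DP\rho\de z\,.
\end{equation}
Put $G_t=(1-t)g+tP$ and
\[
 \Lambda(t)=\int_DG_t\rho\de z-\int_Dg_t^{1-a}\de x\,.
\]
By Lemma~\ref{lem:hopflax}, $\Lambda$ is locally Lipschitz on $[-t_0,0)\cup(0,1)$ and tends to zero as $t\to0$. Sobolev functions are approximately differentiable almost everywhere, and both marginals of $\pi_t$ are absolutely continuous. Thus $g_t(x)=G_t(z)$ holds $\pi_t$-almost everywhere for every $t$, and so does $\partial_tg_t(x)=-Q(z)$ for almost every $t$. Using Proposition~\ref{prop:contact} and~\eqref{eq:minkowski}, we find
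\begin{equation}\label{eq:Lambda}
 \Lambda(t)=\int_DG_t(1-\vartheta_t)\rho\de z,\qquad\Lambda'(t)=(a-1)\int_DQ(1-\vartheta_t)\rho\de z\,,
\end{equation}
the second identity holding for almost every $t$.

First let $t<0$. By Lemma~\ref{lem:hopflax}(i), $\vartheta_t=0$ almost everywhere on $\{G_t<\kappa g\}$. Hence
\[
 \widetilde\Lambda(t):=\Lambda(t)+\int_D(\kappa g-G_t)_+\rho\de z=\int_D\max\{G_t,\kappa g\}(1-\vartheta_t)\rho\de z\geq0\,,
\]
and $\widetilde\Lambda(0-)=0$. By~\eqref{eq:Lambda}, $P\geq0$ and~\eqref{eq:Q}, for almost every $t$ we have
\begin{align*}
 -\widetilde\Lambda'(t)&=-(a-1)\int_DQ(1-\vartheta_t)\rho\de z+\int_{\{G_t<\kappa g\}}(P-g)\rho\de z\\
 &\leq\int_D\big(P-(a-1)Q\big)(1-\vartheta_t)\rho\de z\leq C\widetilde\Lambda(t)\,.
\end{align*}
Gronwall's lemma gives $\widetilde\Lambda=0$ on $[-t_0,0)$. Therefore $\vartheta_{-t_0}=1$, and so $G_{-t_0}\geq\kappa g$ almost everywhere. This is the gradient bound $P\leq(1+1/t_0)g$.

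Now let $0<t<1$. The gradient bound and~\eqref{eq:Q} give $|Q|\leq Cg\leq CG_t/(1-t)$. By~\eqref{eq:Lambda}, $\Lambda\geq0$ and $\Lambda'\leq C\Lambda/(1-t)$. Hence $\Lambda=0$ and $\vartheta_t=1$ for $0<t<1$. Thus
\[
 \int_Dg_t^{-a}\de x=\int_D\rho\de z,\qquad\int_Dg_t^{1-a}\de x=\int_D\big((1-t)g+tP\big)\rho\de z\,.
\]
Let $t\to1$. Lemma~\ref{lem:hopflax}, dominated convergence and~\eqref{eq:minkowski} give both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a nonzero solution such that $J(u)<\infty$, or such that $a>n$ and~\eqref{eq:threshold} holds. By Lemmas~\ref{lem:regularity} and~\ref{lem:decay}, the function $g(x+e)=u(x)^{-r}/r$ belongs to $\mathcal G$; note that $g^{-a}|\nabla g|^p=r^a|\nabla u|^p$. It is critical by~\eqref{eq:g}. Propositions~\ref{prop:energy} and~\ref{prop:transport} give $u(x)=\lambda^{1/r}u_0(\lambda x+\ell)$, with $\lambda=1$ if $a>n$. Conversely, these functions tend to zero at infinity and have $J<\infty$.

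It remains to check that they are solutions and to prove~(iii). Let $L'\subset L$ be a subspace of dimension $m\geq0$, and let $\lambda>0$ satisfy $\lambda(a-n+m)=a-n$. For $x\in\Omega$, let $X(x)$ be the minimizer of $H$ on $\lambda x+e+L'$ that has least Euclidean length, and put $g=V(X)/\lambda$. This function is convex, positive and locally Lipschitz. Since $g(x+v)\leq\lambda^{-1}V(X(x)+\lambda v)$, with equality at $v=0$, we have $\nabla g\in\partial V(X)$ almost everywhere. Thus $P=\lambda g$.

Let $\Pi$ be the orthogonal projection onto $(L')^\perp$. The field $X-e-\lambda\Pi x$ takes values in $L'$ and, like $U$, is invariant under translations along $L'$. Its product with $\nabla\zeta$ therefore integrates to zero. Also $\Pi x\cdot\nu=0$ by~\eqref{eq:normal}. Consequently,
\[
 \int_U(X-e)\cdot\nabla\zeta\de x=-\lambda(n-m)\int_U\zeta\de x=-\int_U\big(a\lambda-(a-n)\big)\zeta\de x\,.
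\]
This is~\eqref{eq:g}, so $u=(rg)^{-1/r}$ is a solution. For $m=0$, we obtain $u_0$ if $a>n$, and all functions $\lambda^{1/r}u_0(\lambda x)$ if $a=n$. Translations along $L$ preserve~\eqref{eq:EL}, which completes~(i) and~(ii).

For $m\geq1$ and $a>n$, the maximum of $u$ is $\lambda^{1/r}\max_\Omega u_0$. It is attained on $\partial U$, because $H$ has no local minimum away from the origin. As $u$ is invariant along $L'$, it is attained on an unbounded subset of $\partial U$. This proves~(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremals}]
We use the normalization by multiples and dilations from~\cite{BCFGG,Zug}. Put $\mathcal N=J-(a-n)I$. If $g(x+e)=u(x)^{-r}/r$ belongs to $\mathcal G$, integration by parts with~\eqref{eq:normal} gives
\[
 \mathcal E(g)=qr^{a-1}\mathcal A(u),\qquad\mathcal A(u):=\frac{E(u)}p-\frac{\mathcal N(u)}q\,.
\]
Some positive multiple of $u$ satisfies the mass condition in Proposition~\ref{prop:transport}. Hence, if $\mathcal N(u)>0$,
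\[
 \mathcal A(u_0)\leq\max_{c>0}\mathcal A(cu)=\Big(\frac1p-\frac1q\Big)\Big(\frac{E(u)^{q/p}}{\mathcal N(u)}\Big)^{p/(q-p)}\,.
\]
Testing the equation for $u_0$ with $\chi_Ru_0$ gives $E(u_0)=\mathcal N(u_0)$, so equality holds for $u=u_0$. With $C_*=E(u_0)^{1-q/p}$, we have proved that
\begin{equation}\label{eq:additive}
 \mathcal N(u)\leq C_*E(u)^{q/p}\,.
\end{equation}
This applies to $u=f+\eps u_0$ when $f\geq0$ is Lipschitz with bounded support, and hence to $f$. By cutoff, mollification and Fatou's lemma, it extends to all nonnegative $f\in X_a$. Indeed, the cutoff error $R^{-1}\|f\|_{L^p(U\cap B_{2R}\setminus B_R)}$ tends to zero by H\"older's inequality; for $a>n$, we use $n(1/p-1/q)<1$.

If $a=n$, then~\eqref{eq:additive} is~\eqref{eq:sharp}. If $a>n$, applying it to $f(\lambda\,\cdot)$ gives
\[
 J(f)\leq(a-n)\lambda^{-1}I(f)+C_*\lambda^{(1-\theta)/\theta}E(f)^{q/p}\,.
\]
Minimizing over $\lambda>0$ yields~\eqref{eq:sharp}. A function $f\neq0$ gives equality exactly when one of its dilates gives equality in~\eqref{eq:additive}. In particular, $u_0$ is an extremal, and by invariance so are all the functions listed in the corollary.

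Conversely, let $u\geq0$ be nonzero and give equality in~\eqref{eq:additive}. After multiplication by a constant, $E(u)=\mathcal N(u)$. Let $\psi\in W^{1,p}(U)$ have bounded support. Apply~\eqref{eq:additive} to $(u+\tau\psi)_+$ and use $E((u+\tau\psi)_+)\leq E(u+\tau\psi)$. This gives
\[
 \int_{\partial U}u^{q-1}\psi\de x'-(a-n)\int_Uu^{q-1}\psi\de x\leq\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0+}\int_UV^*(-\nabla u-\tau\nabla\psi)\de x\,.
\]
By the Hahn--Banach theorem, the left-hand side equals $-\int_UF\cdot\nabla\psi\de x$ for all $\psi$, where $F\in L^{p'}(U;\R^n)$ is a subgradient at $-\nabla u$ of the functional $\xi\mapsto\int_UV^*(\xi)\de x$ on $L^p(U;\R^n)$. Then $F\in\partial V^*(-\nabla u)$ almost everywhere. So $u$ is a solution with $J(u)<\infty$, and Theorem~\ref{thm:main} applies.

Finally, if $H$ is even, then $f$ and $|f|$ have the same values of $E$, $I$ and $J$. For a real-valued extremal $f\neq0$, the function $|f|$ is therefore locally bounded away from zero. The chain rule shows that $f/|f|$ has zero weak gradient, so the sign of $f$ is constant on $U$.
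\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{Berman} R. J. Berman, From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit, \emph{Math. Z.} 291 (2019).
\bibitem{BCFGG} F. Bolley, D. Cordero-Erausquin, Y. Fujita, I. Gentil and A. Guillin, New sharp Gagliardo--Nirenberg--Sobolev inequalities and an improved Borell--Brascamp--Lieb inequality, \emph{Int. Math. Res. Not.} (2020).
\bibitem{CMR} G. Catino, D. D. Monticelli and A. Roncoroni, The Gagliardo--Nirenberg equation on Riemannian manifolds, arXiv:2610.28218.
\bibitem{CCFS} M. Chipot, M. Chleb\'ik, M. Fila and I. Shafrir, Existence of positive solutions of a semilinear elliptic equation in $\R^n_+$ with a nonlinear boundary condition, \emph{J. Math. Anal. Appl.} 223 (1998).
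\bibitem{CFR} G. Ciraolo, A. Figalli and A. Roncoroni, Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones, \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \emph{Adv. Math.} 182 (2004).
\bibitem{Escobar} J. F. Escobar, Sharp constant in a Sobolev trace inequality, \emph{Indiana Univ. Math. J.} 37 (1988).
\bibitem{GM} W. Gangbo and R. J. McCann, Optimal maps in Monge's mass transport problem, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 321 (1995).
\bibitem{Han} B.-X. Han, ABP estimate on metric measure spaces via optimal transport, arXiv:2408.10725.
\bibitem{Le} P. Le, Critical anisotropic $p$-Laplace equations without finite energy: classification and a Schoen-type Harnack inequality, arXiv:2610.00337.
\bibitem{LZ} Y. Y. Li and M. Zhu, Uniqueness theorems through the method of moving spheres, \emph{Duke Math. J.} 80 (1995).
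\bibitem{MN} F. Maggi and R. Neumayer, A bridge between Sobolev and Escobar inequalities and beyond, \emph{J. Funct. Anal.} 273 (2017).
\bibitem{McC95} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, \emph{Duke Math. J.} 80 (1995).
\bibitem{McC97} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).
\bibitem{MR} S. Montiel and A. Ros, Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in \emph{Differential Geometry}, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991.
\bibitem{Nazaret} B. Nazaret, Best constant in Sobolev trace inequalities on the half-space, \emph{Nonlinear Anal.} 65 (2006).
\bibitem{Nguyen} V. H. Nguyen, Sharp Gagliardo--Nirenberg trace inequalities via mass transportation method and their affine versions, arXiv:1805.12535.
\bibitem{Ou} B. Ou, Positive harmonic functions on the upper half space satisfying a nonlinear boundary condition, \emph{Differential Integral Equations} 9 (1996).
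\bibitem{Serrin} J. Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} 111 (1964).
\bibitem{Trudinger} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967).
\bibitem{Vetois} J. V\'etois, A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations, \emph{J. Differential Equations} 260 (2016).
\bibitem{Zhou} Yang Zhou, Classification theorem for positive critical points of Sobolev trace inequality, arXiv:2402.17602.
\bibitem{ZZZ} Yuxuan Zhou, Yingfang Zhang and Wenming Zou, Extremals for sharp trace Gagliardo--Nirenberg--Sobolev inequalities on convex cones, arXiv:2610.28503.
\bibitem{Zug} S. Zugmeyer, Sharp trace Gagliardo--Nirenberg--Sobolev inequalities for convex cones, and convex domains, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 36 (2019).
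\end{thebibliography}

\end{document}
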